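\documentclass[aap]{imsart}
\usepackage{amsthm,amsmath,amssymb,dsfont,enumerate}
\usepackage[numbers]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Op}{O_{\P}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Distance evolutions in preferential attachment graphs beyond the ultra-small regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Distance evolutions for $\tau\ge3$}

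\begin{abstract}
Two vertices are sampled uniformly from a preferential attachment graph with $t$ vertices, after which the graph keeps growing. We determine how their distance evolves over all times $t'\ge t$ when the power-law exponent is $\tau\ge3$. Jorritsma and Komj\'athy solved this problem for $\tau\in(2,3)$. For $\tau>3$ they predicted a drop by a constant factor once $t'/t$ is polynomial in $t$.

We prove that this drop never occurs. For $\tau>3$ the distance is asymptotic to $\log_\nu t$ even in the infinite graph, where $\nu$ is the growth rate of the local limit. It decreases by $\log_\nu\log t+O(1)$ in total and is constant after time $t\exp(\Theta(\sqrt{\log t}))$. It follows an explicit curve, but not within a tight strip: the largest deviation is $\log_\nu\log\log t+O(1)$. For i.i.d.\ continuous edge weights, the evolution converges to a randomly time-changed extremal process, and the number of times that the optimal path changes is asymptotically normal with mean and variance $\log\log t$. For $\tau=3$ the graph distance decays as $\log t/\log\log t'$.
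\end{abstract}
\end{frontmatter}

\section{Introduction}
The routers that Faloutsos, Faloutsos and Faloutsos mapped in 1999 \cite{FFF} would form a small corner of the present Internet. Every router added since then is a potential shortcut between two of the old ones. For a network that grows in this way one may ask:
\begin{itemize}
\item Does growth eventually bring two old vertices close together, or is their distance essentially settled at their birth?
\item How often does the best route between them change, and when does it change for the last time?
\end{itemize}
Jorritsma and Komj\'athy \cite{JK} began the study of such questions in \emph{preferential attachment models} (PAMs), for power-law exponents $\tau\in(2,3)$. Here we treat the remaining exponents.

In the model that we consider, the vertices $1,2,\dots$ arrive one by one. Each brings $m\ge2$ edges, which attach to older vertices with probability proportional to their degree plus a constant $\delta$. The degrees then follow a power law with exponent $\tau=3+\delta/m$. We write $\PA_t$ for the graph on the first $t$ vertices and $\PA_\infty$ for the union of these graphs. Two independent uniform vertices $u,v$ of $\PA_t$ are called \emph{typical}. Their graph distance in $\PA_{t'}$ is $d_G^{(t')}(u,v)$. As a process in $t'\in[t,\infty]$, this is the \emph{graph-distance evolution}.

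For $\tau\in(2,3)$, it is shown in \cite{JK} that the whole evolution stays in a tight strip around a deterministic curve, and that the distance is bounded once $t'=t^{1+\varepsilon}$. The finite-variance case $\tau>3$ is posed there as an open direction \cite[Section 1.1.2]{JK}, with the prediction that the distance drops by a constant factor when $t'/t$ is polynomial in $t$. Our first theorem solves this problem and disproves the prediction. For $\delta>0$, let
\begin{equation}\label{eq:nu}
\nu:=\frac2\delta\Big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\Big),
\end{equation}
\[
K_{t,t'}:=\log_\nu t+\tfrac32\log_\nu\log t-2\log_\nu\Big(\big(\log(t'/t)\vee1\big)\wedge\sqrt{\log t}\Big).
\]

\begin{theorem}[Graph-distance evolution]\label{thm:graph}
Let $\tau>3$, and let $u,v$ be typical vertices of $\PA_t$. For every deterministic $t'=t'(t)\in[t,\infty]$,
\[
d_G^{(t')}(u,v)=K_{t,t'}+\Op(1).
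\]
Moreover,
\[
\sup_{t\le t'\le\infty}\big|d_G^{(t')}(u,v)-K_{t,t'}\big|=\log_\nu\log\log t+\Op(1).
\]
\end{theorem}

Here $\Op(1)$ denotes a tight sequence of random variables. Thus the infinitely many vertices that arrive after time $t$ shorten a path of length about $\log_\nu t$ by only $\log_\nu\log t+\Op(1)$ edges, although the degrees of $u$ and $v$ tend to infinity.

The theorem also shows that the tight strip of \cite{JK} has no counterpart for $\tau>3$. By the first statement, any deterministic centre of such a strip would be uniformly within $O(1)$ of $K_{t,t'}$, and the second statement rules this out. There is nevertheless a hydrodynamic limit. It appears in the second-order term, on the same time scale as for $\tau<3$, and follows by evaluating $K_{t,t'}$.

\begin{corollary}[Hydrodynamic limit]
Let $\tau>3$ and $T_t(a):=\lfloor t\exp(\log^at)\rfloor$. Then, in probability,
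\[
\sup_{a\ge0}\bigg|\frac{d_G^{(T_t(a))}(u,v)-\log_\nu t}{\log_\nu\log t}-\Big(\frac32-\min\{2a,1\}\Big)\bigg|\longrightarrow0 .
\]
\end{corollary}

A drop by a constant factor does occur at the critical exponent, but only at super-polynomial times.

\begin{theorem}[Critical exponent]\label{thm:crit}
Let $\tau=3$ and $\varepsilon>0$. With high probability, simultaneously for all finite $t'\ge t^2$,
\[
(1-\varepsilon)\frac{\log t}{\log\log t'}\le d_G^{(t')}(u,v)\le(1+\varepsilon)\frac{\log t}{\log\log t'}+3 .
\]
\end{theorem}

At $t'=t$ the distance is known to be asymptotic to $\log t/\log\log t$ \cite{BR,vdH}. By monotonicity, the bounds therefore extend to all finite $t'\ge t$.

Section \ref{sec:model} contains our general results for $\tau>3$. They allow i.i.d.\ edge weights, identify the limiting processes, and answer the second question above: for continuous weights the optimal path changes about $\log\log t$ times, whatever the parameters and the weight distribution.

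\subsection{Literature perspectives on PAMs}
\subsubsection{Snapshot analysis}
Distances in a single graph $\PA_t$ are of order $\log\log t$ for $\tau<3$ \cite{DHH,DMM}, of order $\log t/\log\log t$ for $\tau=3$ \cite{BR}, and of order $\log t$ for $\tau>3$ \cite{DHH}. In the last case, van der Hofstad and Zhu \cite{HZ} proved that the typical distance is $(1+o(1))\log_\nu t$. Du, Gong, Li and Zhu \cite{DGLZ} extended this to the diameter. The constant $\nu$ was computed by Hazra, van der Hofstad and Ray \cite{HHR}, who showed that $1/\nu$ is the percolation threshold.

Weighted distances in PAMs with $\tau<3$ are studied in \cite{JK20}. For the configuration model with finite-variance degrees, Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} proved a randomly shifted Gumbel law for the weighted distance and a central limit theorem for the hopcount. Our results contain snapshot statements as the case $t'=t$. Snapshots do not determine the evolution, because $u$ and $v$ are far from typical in $\PA_{t'}$ when $t'\gg t$.

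\subsubsection{Future directions: evolving properties}
We work with the fixed-outdegree model, and do not treat the variable-outdegree model that is also covered in \cite{JK}. For $\tau=3$ we obtain only the leading order of the graph distance, and it remains open whether there is a tight strip. Another natural problem is the joint evolution of the distances between many pairs.

\subsection{Methodology}
Let $\tau>3$ and $\kappa=1/2-1/(\tau-1)>0$. Up to factors attached to the vertices, $i$ and $j$ are adjacent with probability
\[
(ij)^{-1/2}\re^{-\kappa|\log i-\log j|}.
\]
Hence the expected number of $(u,v)$-paths with $k$ edges is about $\nu^k/t$ times the density with which a centred random walk, the logarithmic birth time along the path, returns near its starting point. The time $t'$ enters only as an upper barrier at height $x=\log(t'/t)$. The density is of order $k^{-3/2}((1+x)\wedge\sqrt k)^2$. So growth changes the number of paths by at most a factor $k$, and solving for $k$ gives $K_{t,t'}$.

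To control all times at once, we mark each short path with its weight, its length and its youngest vertex. We prove that the marks form a Cox process up to a small error in total variation. The evolution is then the running minimum of this process. There are about $\log\log t$ dyadic scales of $x$, each of which has its own chance to produce an unusually short path. This causes both the $\log\log\log t$ deviation and the $\log\log t$ changes of route. Counting the changes requires all these scales simultaneously, and we obtain the necessary precision from an exact formula for the killed walk.

Several ingredients are known. We use the P\'olya urn representation of \cite{BBCS} and truncated path counting as in \cite{DMM,JK,HZ}. Random walks in logarithmic time appear in \cite{BJR,DM,HZ,JMM}. Poisson limits for optimal paths are central to \cite{BHH}. The martingales follow the ideas of \cite{Big,BK}, and the walk is an embedding of the telegraph process \cite{Kac}.

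\subsection*{Organisation}
Section \ref{sec:model} defines the model and states the general results. Section \ref{sec:first} contains the first-moment bounds and Section \ref{sec:poisson} the Poisson approximation. The results for $\tau>3$ are derived in Section \ref{sec:main}, and Theorem \ref{thm:crit} is proved in Section \ref{sec:crit}. The appendix treats the random walk and the martingales.

\subsubsection*{Notation}
Limits are taken as $t\to\infty$, and whp means with probability tending to one. We put $[n]=\{1,\dots,n\}$. The constants $c,C>0$ may change from line to line. We write $a\lesssim b$ if $a\le(\log t)^Cb$. A quantity is \emph{negligible} if it is $O((\log t)^{-C})$ for every $C$, and $\epsilon_t$ denotes any negligible term. Gamma variables have scale one, and $\Phi$ is the standard normal distribution function.

\section{Model definition and general results}\label{sec:model}
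\begin{definition}[Preferential attachment]
Fix $m\ge2$ and $\delta\ge0$. Every vertex $\ell\ge2$ has $m$ \emph{slots}, each of which carries an edge to an older vertex. The slots of vertex $2$ point to vertex $1$. The other slots are filled in order. A slot of $\ell$ points to $j<\ell$ with probability proportional to the current degree of $j$ plus $\delta$.
\end{definition}

The fixed-outdegree model of \cite{JK} differs only in the initial weight of vertex $1$. This shifts the shape parameter of $\Gamma_j'$ in Section \ref{sec:setup} by a constant, and the proofs are unchanged.

\begin{definition}[Paths and distances]
A \emph{path} $\pi$ is a sequence of distinct vertices $(\pi_0,\dots,\pi_k)$, together with a slot of the younger endpoint for each consecutive pair, all slots being different. It is \emph{present} if these slots point as prescribed. Every slot carries an independent copy of a random variable $L\ge0$, and $w(\pi)$ is the total weight of $\pi$. The \emph{weighted distance} $d_L^{(t')}=d_L^{(t')}(u,v)$ is the infimum of $w(\pi)$ over the $(u,v)$-paths present in $\PA_{t'}$. The \emph{hopcount} $H^{(t')}$ is the least number of edges of a path that attains it.
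\end{definition}

Until Section \ref{sec:crit} we assume that
\[
\delta>0,\qquad \P(L=0)<1/\nu .
\]
The second condition says that the edges of weight zero are subcritical \cite{HHR}. No moment condition is needed. Let $\alpha>0$ solve $\nu\E[\re^{-\alpha L}]=1$. Let $\tilde L$ have law $\nu\re^{-\alpha y}\P(L\in\rd y)$ and mean $\mu$. Put
\[
Q_{t,t'}:=\frac1\alpha\Big(\log t+\tfrac32\log\log t-2\log\big((\log(t'/t)\vee1)\wedge\sqrt{\log t}\big)\Big).
\]

\begin{theorem}[Main result]\label{thm:main}
For every deterministic $t'=t'(t)\in[t,\infty]$ we have $d_L^{(t')}=Q_{t,t'}+\Op(1)$. Moreover,
\begin{align}
\sup_{t\le t'\le\infty}\big(Q_{t,t'}-d_L^{(t')}\big)&=\alpha^{-1}\log\log\log t+\Op(1),\label{eq:down}\\
\sup_{t\le t'\le\infty}\big(d_L^{(t')}-Q_{t,t'}\big)&\le\alpha^{-1}\log\log\log\log t+\Op(1).\label{eq:up}
\end{align}
\end{theorem}

Theorem \ref{thm:graph} is the case $L\equiv1$. To describe the limiting processes we need the constants
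\begin{gather*}
\gamma=\frac m{2m+\delta},\quad \chi=1-\gamma,\quad \kappa=\frac12-\gamma,\quad c_0=\gamma(m+\delta),\quad c_1=\sqrt{\gamma\chi(m-1)(m+\delta+1)},\\
q=\frac{c_1}{c_0+c_1},\quad \omega=\frac{c_1}{\chi(m+\delta+1)},\quad \varsigma=\frac1{\kappa\sqrt q},\quad C_0=\frac1{\delta\omega\nu\varsigma\sqrt{2\pi\alpha\mu}},\quad C_1=\frac{2\alpha\mu}{\varsigma^2}.
\end{gather*}
One checks that $\nu=(c_0+c_1)/\kappa$, $c_0=m\chi$, $c_1\omega=\gamma(m-1)$ and $q<1/2$. We also need the P\'olya point tree of \cite{BBCS}, in logarithmic time and without a time horizon.

\begin{definition}[Limiting tree]\label{def:tree}
Each particle $y$ has a position $s_y\in\mathbb R$, a strength $\Gamma_y$ and an integer $o_y$. The root has $-s\sim\mathrm{Exp}(1)$, strength $\mathrm{Gamma}(m+\delta)$ and $o=m$. A particle $y$ has two kinds of children.
\begin{itemize}
\item It has $o_y$ \emph{older} children, at positions $s_y-\mathrm{Exp}(\chi)$. They have $o=m$ and strength $\mathrm{Gamma}(m+\delta+1)$.
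\item It has \emph{younger} children at $s_y+z$, where the values $z>0$ form a Poisson process of intensity $\gamma\Gamma_y\re^{\gamma z}$. They have $o=m-1$ and strength $\mathrm{Gamma}(m+\delta)$.
\end{itemize}
All choices are independent, and the edges carry i.i.d.\ copies of $L$. We write $w(y)$ for the weight of the path from the root to $y$, and $\bar s_y$ for the largest position on it.
\end{definition}

Put
\[
Y(y)=\re^{-\alpha w(y)-s_y/2},\quad \beta_+(y)=\omega\Gamma_y,\quad \beta_-(y)=o_y,\quad h_+(z)=z,\quad h_-(z)=z+\frac1{q\kappa}.
\]
For $x\in[0,\infty]$ define
\begin{equation}\label{eq:xi}
\xi_y(x):=\ind{\bar s_y\le x}Y(y)\sum_{\sigma=\pm}\beta_\sigma(y)\frac{h_\sigma(x-s_y)}{1+x},\qquad M_n(x):=\sum_{|y|=n}\xi_y(x),
\end{equation}
where $|y|$ is the generation and the fraction is read as $1$ for $x=\infty$. By Lemma \ref{lem:mart}, $M_n(x)$ is a martingale with a strictly positive limit $W(x)$. Let $W_u,W_v$ come from two independent trees.

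Independently, take a Poisson process of points $(y,z,h)\in(0,\infty)\times\mathbb R^2$ with intensity $\rd y\,\re^z\rd z\,\Phi(\rd h)$. Let $\mathbf G(y)$ be the pair $(z,h)$ of the point with the smallest $z$ among those with first coordinate at most $y$. Its first component is an extremal process. Finally, put $n_t:=\log t/(\alpha\mu)$ and
\[
\mathbf X_t(x,b):=\bigg(\alpha d_L^{(t')}-\log t-b,\ \frac{\mu\,(H^{(t')}-n_t)}{\sqrt{n_t\operatorname{Var}\tilde L}}\bigg),\qquad t'=\lfloor t\re^x\rfloor .
\]

\begin{theorem}[Limiting processes]\label{thm:limit}
Assume that $L$ is not concentrated on a lattice $\lambda\mathbb Z$, and put $\mathcal W=C_0W_u(\infty)W_v(\infty)$. The following limits hold in the sense of finite-dimensional distributions.
\begin{enumerate}[(i)]
\item For $x\in[0,\infty)$,
\[
\mathbf X_t\big(x,\tfrac32\log\log t\big)\longrightarrow\mathbf G\big(C_0C_1(1+x)^2W_u(x)W_v(x)\big).
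\]
\item If $1\ll x_t\ll\sqrt{\log t}$, then for $y\in(0,\infty)$,
\[
\mathbf X_t\big(yx_t,\tfrac32\log\log t-2\log x_t\big)\longrightarrow\mathbf G(C_1\mathcal Wy^2).
\]
\item For $y\in(0,\infty]$,
\[
\mathbf X_t\big(y\sqrt{\log t},\tfrac12\log\log t\big)\longrightarrow\mathbf G\big(\mathcal W(1-\re^{-C_1y^2})\big).
\]
\end{enumerate}
\end{theorem}

A time $t'>t$ is a \emph{rerouting} if $d_L^{(t')}<d_L^{(t'-1)}$. Let $R_t$ be the number of reroutings, and let $T_t^*$ be the last one, with $T^*_t=t$ if there is none.

\begin{theorem}[Reroutings]\label{thm:reroute}\leavevmode
\begin{enumerate}[(i)]
\item If $L$ has no atoms, then in distribution
\[
\frac{R_t-\log\log t}{\sqrt{\log\log t}}\longrightarrow\mathcal N(0,1).
\]
If $L\equiv1$, then $(R_t-a_t)/\sqrt{a_t/\nu}\to\mathcal N(0,1)$, where $a_t=(1-1/\nu)\log_\nu\log t$.
\item The sequence $\log(T_t^*/t)/\sqrt{\log t}$ is tight in $(0,\infty)$. For $L$ as in Theorem \ref{thm:limit}, its distribution function converges to $1-\re^{-C_1y^2}$.
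\item Whp, any two different paths that are each optimal at some time in $[t,\infty]$ have at most $2\lceil(\log\log t)^2\rceil$ vertices in common.
\end{enumerate}
\end{theorem}

By (iii), each rerouting replaces almost the entire path.

\section{Proof of the first-moment bounds}\label{sec:first}
\subsection{Set-up}\label{sec:setup}
Take independent variables $\Gamma_j\sim\mathrm{Gamma}(m+\delta)$ for $j\ge1$ and $\Gamma'_j\sim\mathrm{Gamma}((2m+\delta)(j-1)-m)$ for $j\ge2$. We call them the \emph{environment}. Put $\psi_1=1$ and $\psi_j=\Gamma_j/(\Gamma_j+\Gamma_j')$. The P\'olya urn representation \cite[Theorem 2.1]{BBCS}, \cite[Theorem 5.10]{vdH} states that the model can be realised as follows. Given the environment, the slots are independent, and a slot of $\ell$ points to $j<\ell$ with probability
\[
p_{\ell j}=\psi_j\prod_{j<i<\ell}(1-\psi_i).
\]
We write $\P_\psi$ for the conditional law given the environment and $u,v$. We write $p(\pi)$ for the $\P_\psi$-probability that $\pi$ is present.

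For a vertex $j$ put $s_j=\log(j/t)$. With a small $\varepsilon>0$, chosen in the proof of Proposition \ref{prop:bad}, we set
\begin{gather*}
r=\lceil(\log\log t)^2\rceil,\qquad D=(\log t)^{2/3},\qquad V_t=\{j:|s_j|\le D\},\\
\bar w=\alpha^{-1}(\log t+2\log\log t),\qquad N=\lfloor t^\varepsilon\rfloor,\qquad \eta=t^{-\varepsilon/10}.
\end{gather*}
Note that $\re^{-cr}$ is negligible and that $\re^{CDr}=t^{o(1)}$. A \emph{block} is a set $\{j:i\eta<s_j\le(i+1)\eta\}$ with $i\in\mathbb Z$.

\begin{lemma}[Regular environment]\label{lem:env}
Whp the following hold.
\begin{enumerate}[(E1)]
\item For all $N\le j<\ell$,
\[
\psi_j=\re^{O(\eta)}\frac{\Gamma_j}{(2m+\delta)j},\qquad\prod_{j<i<\ell}(1-\psi_i)=\re^{O(\eta)}(j/\ell)^\chi.
\]
\item For every block $I$ that meets $(N,\infty)$ and $e\in\{0,1,2\}$, $\sum_{j\in I}\Gamma_j^e/j=\re^{O(\eta)}\eta\,\E[\Gamma_1^e]$.
\item $\Gamma_j\le\log^2t$ for all $j\le t^2$.
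\end{enumerate}
\end{lemma}
\begin{proof}
The variable $\Gamma_j+\Gamma_j'$ has relative deviation above $\eta$ with probability at most $2\re^{-c\eta^2j}$. The variables $\log(1-\psi_i)$ are independent, with mean $-\chi/i+O(i^{-2})$ and variance $O(i^{-2})$. By Kolmogorov's inequality, (E1) fails with probability $O(1/(N\eta^2))$. By Chebyshev's inequality, (E2) fails for $I$ with probability $O(1/(\eta^2|I|))$. These bounds sum to $O(1/(N\eta^4))$. Finally, (E3) is a union bound.
\end{proof}

Under $\P_\psi$ we always assume (E1)--(E3), $u\ne v$ and $u,v\ge t/\log t$. Then, for $N<j<\ell$,
\begin{equation}\label{eq:p}
p_{\ell j}=\re^{O(\eta)}\frac{\Gamma_j}{2m+\delta}\,\frac{\re^{-\kappa(s_\ell-s_j)}}{\sqrt{j\ell}}.
\end{equation}

Two random walks describe a path. The first is the sum $S_n$ of $n$ independent copies of $\tilde L$. It satisfies
\begin{equation}\label{eq:tilt}
\nu^n\P(L_1+\dots+L_n\in\rd y)=\re^{\alpha y}\P(S_n\in\rd y).
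\end{equation}
For $0\le\theta\le\alpha/2$ we have $\E[\re^{\pm\theta(S_n-\mu n)}]\le\re^{Cn\theta^2}$, and hence
\begin{equation}\label{eq:chern}
\E[\re^{\alpha S_n};S_n\le y]\le\exp\big(\alpha y-\theta|\mu n-y|+Cn\theta^2\big).
\end{equation}

For the second walk, let $(\sigma_i)_{i\ge1}$ be a Markov chain on $\{+,-\}$ that changes sign with probability $q$. Put $X_i=X_{i-1}+\sigma_iE_i$, with $E_i$ i.i.d.\ $\mathrm{Exp}(\kappa)$. The Perron eigenvalue of the matrix $\big(\P(\sigma\to\sigma')\kappa/(\kappa-\sigma'\theta)\big)_{\sigma,\sigma'}$ is a smooth even function of $\theta$ that equals $1$ at $0$. Therefore
\begin{equation}\label{eq:mgf}
\E[\re^{\theta(X_n-X_0)}]\le C\re^{Cn\theta^2},\qquad|\theta|\le\kappa/2 .
\end{equation}
Given $X_0=a$ and $\sigma_1=\sigma$, let $g_n^{\sigma\sigma'}(a,b;x)$ be the density of $X_n$ at $b$ on the event $\{\sigma_n=\sigma',\ \max_{i\le n}X_i\le x\}$.

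\subsection{Counting paths}
For distinct $y,z>N$, let $Z_n(y,z)$ be the sum of $p(\pi)$ over all $(y,z)$-paths with $n$ edges that avoid $[N]$.

\begin{lemma}[Path sums]\label{lem:paths}\leavevmode
\begin{enumerate}[(a)]
\item For all $n\ge1$ and $0\le\theta\le\kappa/2$, with $C$ independent of $\varepsilon$,
\[
Z_n(y,z)\le C\frac{(1+\Gamma_y)(1+\Gamma_z)}{\sqrt{yz}}\,\nu^n\re^{Cn(\eta+\theta^2)-\theta|s_y-s_z|}.
\]
\item Let $|s_y|,|s_z|\le r$ and $n\in[n_t/2,2n_t]$. Let $t'\in[t\vee y\vee z,\infty]$ and $x=\log(t'/t)$. Let $F$ be a set of at most $\re^{5Dr}$ vertices. Restrict the sum to paths whose interior vertices lie in $(V_t\cap[t'])\setminus F$, and for which only $o_y$ given slots of $y$ and $o_z$ given slots of $z$ are allowed. Then the sum equals, uniformly,
\[
\frac{2\nu^{n-1}}{\delta\omega\sqrt{yz}}\Big(\sum_{\sigma,\sigma'}\beta_\sigma(y)\beta_{-\sigma'}(z)\,g_n^{\sigma\sigma'}(s_y,s_z;x)+\epsilon_t\Big).
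\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the sign of $\pi_i-\pi_{i-1}$. Let $e_i\in\{0,1,2\}$ count the neighbours of $\pi_i$ on the path that are younger than $\pi_i$. Assign to each interior vertex its number of slot choices, the factor $\E[\Gamma_1^{e_i}]$, and one factor $1/(2m+\delta)$ from \eqref{eq:p}. The product of these is $c_1\omega$, $c_0$ or $c_1/\omega$, according as $e_i$ is $0$, $1$ or $2$. Local maxima and minima alternate, so the total power of $\omega$ is $(\sigma_1-\sigma_n)/2$.

Put $c(\sigma,\sigma)=c_0$, $c(\sigma,-\sigma)=c_1$ and $\mathsf k(s)=\ind{s>0}\re^{-\kappa s}$, and take $o_y=o_z=m$ in (a). The path sum equals
\begin{equation}\label{eq:expand}
\frac{\re^{O(n\eta)}}{(2m+\delta)\omega\sqrt{yz}}\sum_{\sigma_1,\dots,\sigma_n}\beta_{\sigma_1}(y)\beta_{-\sigma_n}(z)\prod_{i<n}c(\sigma_i,\sigma_{i+1})\cdot\mathcal S(\sigma),
\end{equation}
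where
\[
\mathcal S(\sigma)=\sum_{\pi_1,\dots,\pi_{n-1}}\ \prod_{i\le n}\mathsf k\big(\sigma_i(s_{\pi_i}-s_{\pi_{i-1}})\big)\prod_{i<n}\frac{\Gamma_{\pi_i}^{e_i}}{\pi_i\E[\Gamma_1^{e_i}]}.
\]
Drop the requirement that the vertices are distinct. By (E2), the sum over a block can be replaced by the integral over the corresponding interval of length $\eta$, at the cost of a factor $\re^{O(\eta)}$. In doing so, replace $\mathsf k$ by $\mathsf k^+(s)=\ind{s>-\eta}\re^{-\kappa s}$ for an upper bound, and by $\mathsf k^-(s)=\ind{s>\eta}\re^{-\kappa s}$ for a lower bound.

(a) For $|\theta|\le\kappa/2$, multiply each kernel by $\re^{\theta z_i}$, where $z_i$ is its increment. This is compensated by the factor $\re^{-\theta(s_z-s_y)}$. Bound the last tilted kernel by a constant and integrate the others, which gives factors $\re^{O(\eta)}/(\kappa-\sigma_i\theta)$. Sum over the signs using \eqref{eq:mgf}, and choose the sign of $\theta$.

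(b) Consider the integrals with kernel $\mathsf k$ over $(-\infty,x]^{n-1}$. After multiplication by $\prod_ic(\sigma_i,\sigma_{i+1})$ and summation over the interior signs, they give $(c_0+c_1)^{n-1}\kappa^{-n}g_n^{\sigma_1\sigma_n}$. Since $(2m+\delta)\kappa=\delta/2$, this is the main term. We have $\beta_\pm\lesssim1$, so it remains to bound four errors.

First, $\mathsf k^+-\mathsf k^-$ has integral $O(\eta)$. Change the kernels one at a time, bounding one other kernel by a constant. This alters the integral by $O(n\eta\kappa^{-n})$.

Second, suppose that one variable is confined to an interval of length $\eta$. Bound its two kernels by constants, and integrate the two remaining chains from their free ends. The result is $O(\eta\kappa^{-n})$, which handles the blocks at the boundary of the domain.

Third, apply the same cut to the sum. Terms in which $\pi_i$ lies in $F$ or repeats another vertex contribute $t^{-1+o(1)}\kappa^{-n}$, because $\Gamma_j^e/j\le t^{-1+o(1)}$ on $V_t$.

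Fourth, the last step of the walk has a bounded density. So the restriction to $[-D,D]$ changes $g_n$ by at most $C\P(\max_{i<n}|X_i-X_0|>D/2)$. By \eqref{eq:mgf} this is at most $Cn\re^{-cD^2/n}$, which is negligible.
\end{proof}

\subsection{Excluding bad paths}
\begin{definition}\label{def:good}
A $(u,v)$-path $\pi$ with $k$ edges is \emph{short} if $w(\pi)\le\bar w$. A short path is \emph{good} if it satisfies the following conditions, and \emph{bad} otherwise.
\begin{enumerate}[(G1)]
\item $|k-n_t|\le D$, and all vertices lie in $V_t$.
\item The first $r$ edges have total weight at most $r^2$, and $|s_{\pi_i}|\le r$ for $i\le r$. The same holds for the reversed path.
\item For $r\le i\le k-r$, the weight $w_i$ of the first $i$ edges satisfies $\alpha w_i+s_{\pi_i}/2\ge\alpha\mu r/2$. The same holds for the reversed path.
\end{enumerate}
\end{definition}

\begin{proposition}[No bad paths]\label{prop:bad}
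Whp no bad path is present in $\PA_\infty$. The $\P_\psi$-expected number of present bad paths that avoid $[N]$ is negligible.
\end{proposition}
\begin{proof}
\emph{Paths that visit $[N]$.} One of the two end segments of such a path, taken up to the first visit, has weight at most $\bar w/2$. By symmetry we consider the segment from $u$. A slot of $y>N$ points into $[N]$ with probability at most $2(N/y)^\chi$. Since $\chi=1/2+\kappa$, (E2) gives for $\theta\le\kappa/2$
\[
\sum_{y>N}(1+\Gamma_y)y^{-1/2+\theta}(N/y)^\chi\le CN^{1/2+\theta}.
\]
Use Lemma \ref{lem:paths}(a) with $\re^{-\theta|s_u-s_y|}\le(y/u)^\theta$. The expected number of segments is
\[
\lesssim(N/t)^{1/2+\theta}\sum_{n\ge0}\nu^n\re^{Cn(\eta+\theta^2)}\P(L_1+\dots+L_n\le\bar w/2).
\]
For small $\lambda>0$ we have $\nu\E[\re^{-(\alpha+\lambda)L}]\le\re^{-\lambda\mu/2}$. Taking $\lambda=C'\theta^2$ with $C'$ large, the sum is $O(\re^{(\alpha+\lambda)\bar w/2})$. Fix $\theta$ so small that $\lambda\le\alpha\theta$, and put $\varepsilon=\theta/4$. The bound becomes $\lesssim t^{\varepsilon(1/2+\theta)-\theta/2}$, which tends to zero.

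\emph{Paths of the wrong length.} From now on all paths avoid $[N]$. By Lemma \ref{lem:paths}(a), \eqref{eq:tilt} and \eqref{eq:chern}, the expected number of short paths with $k$ edges is
\[
\lesssim\exp\big(-\theta|\mu k-\bar w|+Ck(\theta^2+\eta)\big).
\]
Take $\theta=cD/n_t$ with $c$ small. The sum over all $k$ with $|k-n_t|>D$ is then $\lesssim\exp(-c'(\log t)^{1/3})$.

\emph{The other conditions.} Fix $1\le i<k\le2n_t$ and a set $A\subset\mathbb R^2$. Bound the indicator of being short by $\re^{\alpha(\bar w-w(\pi))}$, cut the path at $y=\pi_i$, and apply Lemma \ref{lem:paths}(a) to both parts. The expected number of short paths with $(w_i,s_{\pi_i})\in A$ is
\begin{equation}\label{eq:cut}
\lesssim\re^{Ci\theta^2}\sum_{y>N}\frac{(1+\Gamma_y)^2}y\,\re^{-\theta|s_y|}\,\P\big((S_i,s_y)\in A\big).
\end{equation}
By (E2), the sum over $|s_y|>R$ is at most $C\theta^{-1}\re^{-\theta R}$.

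With $R=D$ and $\theta=cD/n_t$, this settles (G1). With $R=r$, $i\le r$ and a small constant $\theta$, it settles the positions in (G2). The weight in (G2) follows from $\P(S_r>r^2)\le\re^{-cr^2}$. For (G3) let $i\ge r$ and use
\[
\P(\alpha S_i+s_y/2<\alpha\mu r/2)\le\exp\big(\theta|s_y|/2-\theta\alpha\mu i/2+Ci\theta^2\big).
\]
For a small constant $\theta$, \eqref{eq:cut} is then $\lesssim\re^{-ci}$. All these bounds remain negligible after summation over $i$ and $k$.
\end{proof}

\section{Proof of the Poisson approximation}\label{sec:poisson}
A \emph{grid} is a deterministic sequence of times $t\le t_0<t_1<\dots<t_J=\infty$ with $J\le\log t$. Put $x_j=\log(t_j/t)$. Give each present short path the mark $(j,w,k)$. Here $j$ is the least index for which the path lies in $\PA_{t_j}$, called its \emph{cell}, $w$ is its weight and $k$ is its number of edges. Let $\Xi$ be the point process of these marks. We write
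\[
\mathcal R(j,w)=\{0,\dots,j\}\times[0,w]\times\N,\qquad f_t(x)=1-\exp\big(-C_1(1+x)^2/\log t\big).
\]
For $w\le\bar w$, we have $d_L^{(t_j)}\le w$ if $\Xi$ has a point in $\mathcal R(j,w)$. The converse holds when $\Xi$ is finite, which is the case whp by Proposition \ref{prop:bad}. Note also that $\re^{-\alpha Q_{t,t_j}}$ is of the same order as $f_t(x_j)/(t\sqrt{\log t})$.

\begin{proposition}[The process of short paths]\label{prop:cox}
For any grid, the graph can be coupled with two independent limiting trees and a point process $\Pi$ such that $\Xi=\Pi$ whp. Given the trees, $\Pi$ is Poisson with an intensity $\Theta$. Whp, uniformly in $j$ and in $w\in[\alpha^{-1}\log t,\bar w]$, the following hold.
\begin{enumerate}[(P1)]
\item There is a tight sequence $B_t\ge1$, determined by the trees, such that
\[
B_t^{-1}\le\Theta(\mathcal R(j,w))\,\re^{-\alpha(w-Q_{t,t_j})}\le B_t.
\]
\item Let $L$ be as in Theorem \ref{thm:limit} and fix $h\in(-\infty,\infty]$. The part of $\mathcal R(j,w)$ on which $k\le n_t+h\sqrt{n_t\operatorname{Var}\tilde L}/\mu$ has $\Theta$-measure
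\[
(1+o(1))\,C_0W_u(x_j)W_v(x_j)f_t(x_j)\frac{\re^{\alpha w}}{t\sqrt{\log t}}\,\Phi(h).
\]
\item There is a random measure $\vartheta$ on $[0,\bar w]$ such that, for $x_j\ge r^5$ and all Borel sets $A\subset[0,\bar w]$,
\[
\Theta(\{0,\dots,j\}\times A\times\N)=(1+O(r^{-4}))f_t(x_j)\vartheta(A)+\epsilon_t.
\]
If $L$ has no atoms, neither has $\vartheta$. If $L\equiv1$, then $\vartheta$ is carried by the integers $k\in(2r,\bar w]$, with masses proportional to $\nu^k$.
\end{enumerate}
Moreover, whp any two present short paths have at most $2r$ common vertices.
\end{proposition}

\subsubsection*{Outline of the proof}
In Step 1 we reveal the first $r$ generations around $u$ and $v$ and couple them to the limiting trees. In Step 2 we show that the remaining parts of different good paths are disjoint, so that the Chen--Stein method applies. In Step 3 we compute the conditional intensity, and in Step 4 we evaluate it.

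\subsection*{Step 1. Initial segments}
Consider the subgraph of $\PA_\infty$ induced by $V_t$. Call a vertex \emph{inner} if its distance from $\{u,v\}$ in this subgraph is less than $r$, and a \emph{leaf} if the distance equals $r$. Let $F_0$ be formed by the edges of this subgraph that have an inner endpoint. Let $\mathcal D$ record $F_0$ with its roots, slots and weights, and the values $\Gamma_y$ of its vertices.

We read off corresponding data $\mathcal D'$ from two limiting trees. Give a particle at position $s$ the label $\lceil t\re^s\rceil$. Keep the particles of generation at most $r$ whose ancestral lines have all labels in $V_t$. A younger child uses a uniformly chosen slot for the edge to its parent. The older children of a particle occupy its remaining slots.

\begin{lemma}[Coupling]\label{lem:couple}
Whp $F_0$ consists of two disjoint trees with at most $\re^{5Dr}$ vertices in total. The total variation distance between $\mathcal D$ and $\mathcal D'$ tends to zero.
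\end{lemma}
\begin{proof}
On $V_t$ we have $p_{\ell j}\lesssim\re^D/t$, while $|V_t|\le t\re^D$. Hence $F_0$ has at most $\re^{4Dr}$ vertices in expectation. If $F_0$ is not a union of two disjoint trees, it contains a $(u,v)$-path with at most $2r$ edges, or a path from a root with at most $2r$ edges whose last edge closes a cycle. Such a graph has one more edge than it has vertices other than $u$ and $v$. So this happens with probability $t^{-1}\re^{O(Dr)}$.

Now fix a forest $F$ of the stated size. The event $\{F_0=F\}$ imposes separate conditions on the slots:
\begin{itemize}
\item the slots of $F$ point as prescribed;
\item the $d_y$ other slots of an inner vertex $y$ point below $V_t$;
\item all remaining slots of vertices in $V_t$ avoid the inner vertices.
\end{itemize}
By (E1), $\sum_{\ell\in V_t,\ell>y}mp_{\ell y}=\Gamma_y(\re^{\gamma(D-s_y)}-1)+O(\eta t^{o(1)})$. Since $F$ has $t^{o(1)}$ vertices, $\P_\psi(F_0=F)$ equals, uniformly in $F$,
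\begin{equation}\label{eq:forest}
(1+o(1))\prod_{(\ell,j)\in F}\frac{\Gamma_j\,j^{-\gamma}\ell^{\gamma-1}}{2m+\delta}\prod_{y\text{ inner}}\exp\Big(-\chi d_y(D+s_y)-\Gamma_y\big(\re^{\gamma(D-s_y)}-1\big)\Big).
\end{equation}

The same expression describes the trees, as a density with respect to i.i.d.\ $\mathrm{Gamma}(m+\delta)$ strengths that are at most $\log^2t$. Indeed, up to a factor $1+t^{-1+o(1)}$, a younger child of $j$ with label $\ell$ and a given slot has intensity $\gamma\Gamma_jj^{-\gamma}\ell^{\gamma-1}/m$. An older child of $\ell$ has label $j$ with probability $\chi j^{-\gamma}\ell^{\gamma-1}$, and its strength has relative density $\Gamma_j/(m+\delta)$. Both give the edge factor in \eqref{eq:forest}. The second product is the probability that there are no further children with labels in $V_t$. The roots have uniform labels.

Integrate \eqref{eq:forest} over the environment. The law of $\mathcal D$, restricted to an event of probability $1-o(1)$, is then at most $1+o(1)$ times the law of $\mathcal D'$. This proves the lemma.
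\end{proof}

For a leaf $a$, define $w(a)$, $\bar s_a$, $o_a$, $Y(a)$ and $\xi_a(x)$ from $\mathcal D$ exactly as in the tree. Call $a$ \emph{regular} if $w(a)\le r^2$ and $|s_y|\le r$ for all $y$ on the path from its root to $a$. From now on $a$ and $b$ range over the regular leaves of the trees of $u$ and $v$, respectively. When $\mathcal D=\mathcal D'$, whp for all $j$,
\begin{equation}\label{eq:W}
\sum_a\xi_a(x_j)=W_u(x_j)+\epsilon_t,\qquad\sum_b\xi_b(x_j)=W_v(x_j)+\epsilon_t .
\end{equation}
To see this, note that rounding changes the positions by $t^{-1+o(1)}$. It does not affect the condition $\bar s_a\le x_j$, because $t_j$ is an integer or infinite. By \eqref{eq:m21} and \eqref{eq:mgf}, the particles of generation $r$ that do not give regular leaves contribute at most $C\re^{-cr}$ to $\E[M_r(x_j)]$. Finally, $\E|M_r(x_j)-W(x_j)|\le C\re^{-cr}$ by Lemma \ref{lem:mart}. Markov's inequality and a union bound over $j$ give \eqref{eq:W}.

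In particular, whp $\Sigma_u:=\sum_aY(a)$ and $\Sigma_v:=\sum_bY(b)$ are at most $\log t$.

\subsection*{Step 2. Overlapping paths}
Let $\Q$ be $\P_\psi$ conditioned on $\mathcal D$, where $\mathcal D$ has the properties that were just shown to hold whp. Call a slot \emph{free} if it belongs to a non-inner vertex of $V_t$ and is not used by $F_0$. A leaf $a$ has $o_a$ free slots. By the description of $\{F_0=F\}$ above, the free slots are independent under $\Q$. A free slot of $\ell$ points to a non-inner vertex $j$ with probability $(1+t^{-1+o(1)})p_{\ell j}$.

Let $F\supset F_0$ be a forest in $V_t$ with $t^{o(1)}$ vertices. An \emph{excursion} of a path is a subpath with no edge in $F$, whose endpoints lie in $F$ and whose interior vertices do not. Put $Y_u(y)=\exp(-\alpha w_F(u,y)-s_y/2)$, where $w_F$ is the weighted distance in $F$, and define $Y_v$ in the same way.

\begin{lemma}[Excursions]\label{lem:exc}
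Condition $\Q$ further on the presence and the weights of the edges of $F$. Consider the present short paths in $V_t$ with at most $2n_t$ edges. The expected number of those with two or more excursions is at most $t^{-1+o(1)}$. The expected number of those with a single excursion, from $y$ to $z$, is $\lesssim Y_u(y)Y_v(z)$.
\end{lemma}
\begin{proof}
Fix the endpoints $(y_i,z_i)_{i\le E}$ of the excursions. Since $F$ is a forest, they determine the rest of the path. Let $w'$ be the weight of that rest. Bound the indicator of being short by $\re^{\alpha(\bar w-w(\pi))}$. By Lemma \ref{lem:paths}(a), the expected number of paths is at most
\[
2\re^{\alpha(\bar w-w')}\prod_{i\le E}\sum_{n\le2n_t}\nu^{-n}Z_n(y_i,z_i)\le t\,\re^{-\alpha w'}\prod_{i\le E}\frac{(\log t)^C}{\sqrt{y_iz_i}}.
\]
For $E=1$ this is the second claim. Each pair of endpoints can be chosen in $t^{o(1)}$ ways and gives a factor $t^{-1+o(1)}$. Summing over $E\ge2$ gives the first claim.
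\end{proof}

A present good path starts in $F_0$ and reaches a regular leaf $a=\pi_r$. It ends in the same way from a regular leaf $b=\pi_{k-r}$. We call $(\pi_r,\dots,\pi_{k-r})$ its \emph{middle}. A \emph{candidate} is a path of this form that satisfies (G1), and whose middle uses free slots and has no interior vertex in $F_0$. By Lemma \ref{lem:exc} with $F=F_0$, whp every present good path is a candidate. Let $I_\pi$ indicate that the candidate $\pi$ is present and good. The same lemma gives
\begin{equation}\label{eq:total}
\sum_\pi\E_\Q[I_\pi]\lesssim\Sigma_u\Sigma_v\lesssim1 .
\end{equation}
Write $\pi\sim\pi'$ if the middles share a vertex, and put
\[
b_1=\sum_{\pi\sim\pi'}\E_\Q[I_\pi]\E_\Q[I_{\pi'}],\qquad b_2=\sum_{\pi\sim\pi',\,\pi\ne\pi'}\E_\Q[I_\pi I_{\pi'}].
\]

\begin{lemma}\label{lem:b}
Both $b_1$ and $b_2$ are negligible.
\end{lemma}
\begin{proof}
For $b_2$, condition on $I_\pi=1$ and on the weights along $\pi$, and take the tree $F=F_0\cup\pi$. A candidate $\pi'\ne\pi$ has at least one excursion, and those with two or more contribute $t^{-1+o(1)}$.

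Suppose that $\pi'$ has a single excursion, from $y$ to $z$. Each of $y$ and $z$ is a regular leaf of its tree or lies on the middle of $\pi$. If $\pi'\sim\pi$, at least one of them lies on the middle of $\pi$. By (G3), the sums of $Y_u$ and of $Y_v$ over this middle are at most $2n_t\re^{-\alpha\mu r/2}$. So the conditional expected number of such $\pi'$ is $\lesssim\re^{-\alpha\mu r/2}(1+\Sigma_u+\Sigma_v)$. Now use \eqref{eq:total}.

For $b_1$, fix $\pi$ with $\E_\Q[I_\pi]>0$. Let $F$ be $F_0$ together with the interior vertices of the middle of $\pi$, added as isolated vertices. A candidate $\pi'\sim\pi$ has at least two excursions, or it shares the leaf $\pi_r$ or $\pi_{k-r}$ with $\pi$. By (G3), $Y(\pi_r)$ and $Y(\pi_{k-r})$ are at most $\re^{-\alpha\mu r/2}$. So the same bound applies.
\end{proof}

We use the following form of the Chen--Stein method \cite[Theorem 2]{AGG}. Suppose that each indicator in a finite family is independent of all the indicators outside its neighbourhood. Then the family is within total variation distance $2(b_1+b_2)$ of independent Poisson variables with the same means.

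We apply this to the indicators $I_\pi\ind{w(\pi)\in A}$, where $A$ runs through a finite partition of $[0,\bar w]$. Vertex-disjoint middles use different slots, so the independence assumption holds. The bound does not depend on the partition, and thus it passes to the full marks. Hence, under $\Q$, the marks of the good candidates are within negligible total variation distance of a Poisson process with the same mean measure.

The bound on $b_2$ also shows that whp the middles of all present good paths are disjoint. With Proposition \ref{prop:bad}, this gives the last assertion of Proposition \ref{prop:cox}.

\subsection*{Step 3. The conditional intensity}
By Proposition \ref{prop:bad} and Markov's inequality, whp the $\Q$-expected number of present short candidates that violate (G3) is negligible. We may therefore drop (G3) from the mean measure. For $A\subset[0,\bar w]\times\N$, put $w_{ab}=w(a)+w(b)$ and
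\[
\mathsf m_{ab,n}(A)=\E\big[\re^{\alpha(w_{ab}+S_n)};(w_{ab}+S_n,2r+n)\in A\big]\lesssim t,
\]
where the expectation is over $S_n$ only. Define $\Theta$ by
\begin{multline}\label{eq:Theta}
\Theta(\{0,\dots,j\}\times A)=\frac2{\delta\omega\nu t}\sum_{a,b}\ind{\bar s_a\vee\bar s_b\le x_j}Y(a)Y(b)\\
\times\sum_{|2r+n-n_t|\le D}\ \sum_{\sigma,\sigma'}\beta_\sigma(a)\beta_{-\sigma'}(b)\,g_n^{\sigma\sigma'}(s_a,s_b;x_j)\,\mathsf m_{ab,n}(A).
\end{multline}
This is a measure, since $g_n$ increases in $x$, and it depends on $\mathcal D$ only.

By Lemma \ref{lem:paths}(b) and \eqref{eq:tilt}, the mean measure of the short candidates agrees with \eqref{eq:Theta} up to $\epsilon_t\Sigma_u\Sigma_v$, uniformly in $j$ and $A$. As $J\le\log t$, the two measures are negligibly close in total variation. The same is then true of the corresponding Poisson processes.

Combine this with Proposition \ref{prop:bad} and Lemma \ref{lem:couple}. The law of $(\mathcal D,\Xi)$ is within $o(1)$ of the law of $(\mathcal D',\Pi)$, where, given the trees, $\Pi$ is Poisson with the intensity \eqref{eq:Theta} computed from $\mathcal D'$. A maximal coupling, extended to the graph and the trees, gives $\Xi=\Pi$ whp.

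\subsection*{Step 4. Evaluating the intensity}
Let $x=x_j$. We apply Lemma \ref{lem:ballot} with $h=h_\sigma(x-s_a)$ and $h'=h_{-\sigma'}(x-s_b)$. For regular leaves,
\[
|h-h'|\le Cr,\qquad |hh'-(1+x)^2|\le C(r(1+x)+r^2),\qquad n/n_t=1+O((\log t)^{-1/3}).
\]
The logarithmic derivative of $(1-\re^{-z})/z$ is $O(1/(1+z))$. Therefore
\[
g_n^{\sigma\sigma'}(s_a,s_b;x)=\big(1+O((\log t)^{-1/4})\big)\frac{f_t(x)}{2\varsigma\sqrt{2\pi n_t}}\,\frac{hh'}{(1+x)^2}+\epsilon_t,
\]
where the last fraction is read as $1$ for $x=\infty$. By \eqref{eq:chern}, extending the sum in \eqref{eq:Theta} to all $n\ge1$ then adds a negligible mass. We obtain
\begin{equation}\label{eq:Theta2}
\Theta(\{0,\dots,j\}\times A)=\big(1+O((\log t)^{-1/4})\big)\frac{\alpha\mu C_0f_t(x_j)}{t\sqrt{\log t}}\sum_{a,b}\xi_a(x_j)\xi_b(x_j)\sum_{n\ge1}\mathsf m_{ab,n}(A)+\epsilon_t.
\end{equation}

\begin{proof}[Proof of (P1)--(P3)]
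Let
\[
U(y)=\sum_{n\ge1}\E[\re^{-\alpha(y-S_n)};S_n\le y].
\]
By the renewal theorem \cite[Chapter XI]{Fel}, $U$ is bounded and $\liminf_{y\to\infty}U(y)>0$. For $L$ as in Theorem \ref{thm:limit}, $U(y)\to1/(\alpha\mu)$.

For $A=[0,w]\times\N$, the sum over $n$ in \eqref{eq:Theta2} is $\re^{\alpha w}U(w-w_{ab})$, and $w_{ab}\le2r^2$. Now (P1) follows from \eqref{eq:W} and Lemma \ref{lem:mart}(c). The terms $\epsilon_t$ are absorbed, because $\re^{\alpha(w-Q_{t,t_j})}\ge(\log t)^{-3/2}$.

The terms of $U(y)$ with $n>n'$ sum to $\E[U(y-S_{n'})]$. Take $y=w-w_{ab}=\mu n_t+o(\sqrt{n_t})$ and $n'=n_t+h\sqrt{n_t\operatorname{Var}\tilde L}/\mu+O(r)$. Since $U$ vanishes on the negative half-line, the central limit theorem shows that this expectation tends to $(1-\Phi(h))/(\alpha\mu)$. This proves (P2).

For $x\ge r^5$ and a regular leaf, $\xi_a(x)=(1+O(r^{-4}))\xi_a(\infty)$. So (P3) holds with
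\[
\vartheta(A)=\frac{\alpha\mu C_0}{t\sqrt{\log t}}\sum_{a,b}\xi_a(\infty)\xi_b(\infty)\sum_{n\ge1}\mathsf m_{ab,n}(A\times\N).\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}
In this section we use Proposition \ref{prop:cox} to replace $\Xi$ by $\Pi$, and we condition on the trees. Since $B_t$ is tight, we may treat it as bounded by a constant.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a grid that contains $t'$, say $t'=t_j$. The event $\{d_L^{(t')}>w\}$ has conditional probability $\exp(-\Theta(\mathcal R(j,w)))$, so the first assertion follows from (P1).

For the suprema, take $J=\lceil\frac12\log_2\log t\rceil$ and $t_j=\lfloor t\exp(2^j-1)\rfloor$ for $j<J$. Put $\hat Q_j=Q_{t,t}-j\alpha^{-1}\log4$, so that $Q_{t,t_j}=\hat Q_j+O(1)$. Both $d_L^{(t')}$ and $Q_{t,t'}$ are nonincreasing in $t'$, so it suffices to take the suprema over the grid. By (P1),
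\[
c\re^{\alpha(w-\hat Q_j)}\le\Theta(\mathcal R(j,w))\le C\re^{\alpha(w-\hat Q_j)}.
\]
For a large constant $M$, union bounds give
\begin{align*}
\P\big(\exists j:d_L^{(t_j)}>\hat Q_j+\alpha^{-1}\log(M\log J)\big)&\le(J+1)J^{-cM}+o(1),\\
\P\big(\exists j:d_L^{(t_j)}\le\hat Q_j-\alpha^{-1}\log(MJ)\big)&\le2C/M+o(1).
\end{align*}
As $J$ is of order $\log\log t$, this proves \eqref{eq:up} and the upper bound in \eqref{eq:down}.

For the lower bound, put $w_j=\hat Q_j-\alpha^{-1}\log(J/M)$ and fix $i$ with $C4^{-i}\le c/2$. The sets $\mathcal R(j,w_j)\setminus\mathcal R(j-i,w_j)$, for $j=i,2i,\dots$, are disjoint. Each has measure at least $cM/(2J)$. So their union contains a point with probability at least $1-\exp(-cM/(4i))$. On that event $d_L^{(t_j)}\le w_j$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take the finitely many times in question, together with $\infty$, as the grid. Rescale the weights and the lengths as in $\mathbf X_t$. We have
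\begin{align*}
f_t(x)&\sim C_1(1+x)^2/\log t\qquad\text{for }x=o(\sqrt{\log t}),\\
f_t(y\sqrt{\log t})&\to1-\re^{-C_1y^2}.
\end{align*}
By Lemma \ref{lem:mart}(b), $W(x_j)$ converges in probability to $W(x)$ in case (i), and to $W(\infty)$ in cases (ii) and (iii).

Let $y_j$ be the argument of $\mathbf G$ in the theorem that corresponds to $t_j$. By (P2), the intensity of the points in the cells $0,\dots,j$ whose rescaled marks lie in $(-\infty,z]\times(-\infty,h]$ converges to $y_j\re^z\Phi(h)$. Thus the rescaled process converges to the Poisson process that defines $\mathbf G$, on all sets that are bounded above in $z$. In the limit, the point with the least weight in the cells $0,\dots,j$ exists and is unique almost surely. The continuous mapping theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reroute}]
Whp $d_L^{(t)}\le\bar w$, so every path that is ever optimal is short. Hence (iii) is the last assertion of Proposition \ref{prop:cox}.

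\emph{Part (ii).} Let $0<y_0<y_1$, and take the grid with $x_0\approx y_0\sqrt{\log t}$, $x_1\approx y_1\sqrt{\log t}$ and $x_2=\infty$. With probability close to one for large $M$, we have $d_L^{(\infty)}\le Q_{t,\infty}+M$. By (P1) and (P3), the points with weight at most $Q_{t,\infty}+M$ in cell $0$ or cell $2$ have total intensity at most
\[
C\re^{\alpha M}\big(y_0^2+\re^{-C_1y_1^2}+o(1)\big).
\]
If there is no such point, then $T_t^*\in(t_0,t_1]$. This proves tightness.

For $L$ as in Theorem \ref{thm:limit}, $T_t^*\le t_0$ holds exactly when cell $0$ contains a point of least weight. By the convergence in the previous proof, this has limiting probability $1-\re^{-C_1y_0^2}$.

\emph{Part (i): the grid.} Put $\ell_t=\log\log t$, $\Delta=\ell_t^{-3}$ and $M=(\log\ell_t)^2$, and abbreviate $f_j=f_t(x_j)$. Use the times $t_j=\lfloor t\exp(2^j-1)\rfloor$ up to the first index $j_*$ with $x_{j_*}\ge r^5$. After that, choose the times so that $\log(f_j/f_{j-1})\in[\Delta/2,2\Delta]$. Then
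\[
j_*=O(\log\ell_t),\qquad J=O(\ell_t^4),\qquad\log(1/f_{j_*})=\ell_t-O(\log\ell_t).
\]
Put $w_j=Q_{t,t_j}+\alpha^{-1}\log M$, and call a point in cell $j$ \emph{relevant} if its weight is at most $w_j$. By \eqref{eq:up}, whp $d_L^{(t_{j-1})}\le w_j$ for all $j\ge1$. On this event every rerouting gives its own relevant point. By (P1), the cells $j\le j_*$ contain $\Op(M\log\ell_t)$ relevant points. This is of smaller order than $\sqrt{\ell_t}$, so we may ignore the reroutings up to time $t_{j_*}$.

\emph{Reduction to a product measure.} Merge the cells $0,\dots,j_*$ into one cell, with threshold $w_{j_*}$. Let $\Pi'$ be a Poisson process of pairs $(f,w)$ with intensity $\rd f\otimes\vartheta$. Identify cell $j>j_*$ with $f\in(f_{j-1},f_j]$, and the merged cell with $f\in(0,f_{j_*}]$.

By (P1) and (P3), $f_j\vartheta([0,w_j])=O(M)$. So the intensities of the relevant points of $\Pi$ and $\Pi'$ differ in total variation by $O(Jr^{-4}M)=o(1)$. We may therefore couple these points to agree whp. The probability that some cell $j>j_*$ contains two relevant points is $O(J\Delta^2M^2)=o(1)$.

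The thresholds $w_j$ are nonincreasing, so whp the relevant points determine the running minimum of the weights in both processes. Consequently, the number of reroutings after time $t_{j_*}$ equals whp the number $R'$ of jumps in $(f_{j_*},1]$ of
\[
f\mapsto\min\{w:(f',w)\in\Pi',\ f'\le f\}.
\]

\emph{Counting the jumps.} If $\vartheta$ has no atoms, extend it by Lebesgue measure beyond $\bar w$, which whp does not change $R'$. The map $w\mapsto\vartheta([0,w])$ turns $\Pi'$ into a unit-rate process on the quadrant. The jump times of its running minimum form a Poisson process of intensity $\rd f/f$ \cite[Section 4.3]{Res}. Thus $R'$ is Poisson with mean $\ell_t-O(\log\ell_t)$, and the central limit theorem follows.

If $L\equiv1$, let $\phi_k$ be the first coordinate of the first point of $\Pi'$ with weight $k$. The variables $\phi_k$ are independent and exponential, with rates proportional to $\nu^k$. By lack of memory, the events $\{\phi_k<\min_{i<k}\phi_i\}$ are independent. They have probability $1-1/\nu+O(\nu^{2r-k})$. Whp $R'$ counts how many of these events occur for $d_G^{(\infty)}\le k<d_G^{(t_{j_*})}$. By Theorem \ref{thm:main}, the two ends of this range are within $\Op(1)$ of deterministic values that differ by $\log_\nu\log t-O(\log\ell_t)$. The binomial central limit theorem completes the proof.
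\end{proof}

\section{Proof for the critical exponent}\label{sec:crit}
\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $\delta=0$ and $\varepsilon<1/8$. By Kolmogorov's series theorem, $\sum_i(\log(1-\psi_i)+1/(2i))$ converges almost surely. So does $\sum_i(\varphi(\Gamma_i)-\E\varphi(\Gamma_i))/i$ for square-integrable $\varphi$. Hence for almost every environment there is a constant $C$ such that, for all $j<\ell$ and all large $n$,
\[
\frac{\Gamma_j}{C\sqrt{j\ell}}\le p_{\ell j}\le\frac{C\Gamma_j}{\sqrt{j\ell}},\qquad\Gamma_j\le C\log(j+1),
\]
\[
\sum_{j\le n}\frac{(1+\Gamma_j)^2}j\le C\log n,\qquad\sum_{n^{3/4}<j\le n}\frac{(1\wedge\Gamma_j)^2}j\ge\frac{\log n}C.
\]
Fix such an environment. Whp $u\ne v$, $u,v\ge t/\log t$ and $\Gamma_u,\Gamma_v\ge1/\log t$.

For $j\ge1$ let $t_j=t^{2^j}$ and $\lambda_j=\log t_j$. The expected number of $(y,z)$-paths with $n$ edges in $\PA_{t_j}$ is at most
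\begin{equation}\label{eq:critpaths}
C(1+\Gamma_y)(1+\Gamma_z)(C\lambda_j)^{n-1}/\sqrt{yz}.
\end{equation}
All path lengths $k$ below are $o(\log t)$ uniformly in $j$, so that $C^k=t^{o(1)}$.

\emph{Lower bound.} By \eqref{eq:critpaths}, the probability that $d_G^{(t_j)}(u,v)\le(1-\varepsilon)\log t/\log\lambda_j$ is at most $t^{-\varepsilon/2}/\lambda_j$. These bounds sum to $o(1)$.

\emph{Upper bound.} Let $k=\lceil(1+\varepsilon)\log t/\log\lambda_j\rceil+2$. Let $X$ count the present $(u,v)$-paths with $k$ edges whose interior vertices lie in $(t_j^{3/4},t_j]$. Choose the interior vertices one at a time. Excluding the earlier ones removes at most $kt_j^{-3/4}$ from each sum. So
\[
\E_\psi[X]\ge\frac{C^{-k}\lambda_j^{k-1}}{t\log^2t}\ge\lambda_j.
\]
Paths without a common interior vertex use different slots and are independent.

Condition on the presence of one path $\pi$. Another path that shares an interior vertex with $\pi$ makes $E\ge1$ excursions from $\pi$. Their endpoints and lengths can be chosen in at most $(k+1)^{3E}$ ways. Each of $u$ and $v$ occurs at most once as an endpoint, and at least one endpoint is an interior vertex of $\pi$. Since $t\le t_j^{1/2}$, the product of $y^{-1/2}$ over all $2E$ endpoints $y$ is at most $t^{-1}t_j^{-E/8}\log t$. By \eqref{eq:critpaths}, the conditional expected number of such paths is at most
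\[
\frac{\log t}t\sum_{E\ge1}(k+1)^{3E}(C\lambda_j)^{k+E}t_j^{-E/8}\le t^{\varepsilon+o(1)}\lambda_j^Ct_j^{-1/8}\le1 .
\]
Hence $\operatorname{Var}_\psi X\le2\E_\psi[X]$ and $\P_\psi(X=0)\le2/\lambda_j$. These bounds sum to $O(1/\log t)$.

For $t'\in[t_j,t_{j+1}]$ we have $\log\log t'=\log\lambda_j+O(1)$. Monotonicity in $t'$ now gives the theorem with $2\varepsilon$ in place of $\varepsilon$.
\end{proof}

\appendix
\section{Preliminaries}
\subsection{The killed random walk}
\begin{lemma}[Ballot estimate]\label{lem:ballot}
Let $a,b\le x$ and $n\ge2$. Put $h=h_\sigma(x-a)$ and $h'=h_{-\sigma'}(x-b)$. Uniformly in these parameters,
\[
g_n^{\sigma\sigma'}(a,b;x)=\frac{\re^{-(h-h')^2/(2\varsigma^2n)}}{2\varsigma\sqrt{2\pi n}}\Big(1-\re^{-2hh'/(\varsigma^2n)}\Big)+O\Big(n^{-3/2}\Big(1\wedge\frac{hh'}n\Big)+\re^{-cn}\Big).
\]
The case $x=\infty$ is included as the limit $x\to\infty$.
\end{lemma}
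\begin{proof}
By scaling we take $\kappa=1$. By time reversal and continuity we may assume $b<a$. View the walk as a particle that moves at unit speed, and that reverses with probability $q$ at each ring of a rate-one Poisson clock. By lack of memory, $g_n$ is the probability that, between the rings $n-1$ and $n$, the particle passes $b$ in direction $\sigma'$ without having exceeded $x$.

Discount each ring by a factor $\zeta\in(0,1)$. By the Markov property, the expected discount until an ascending particle gains height $y$ is $\re^{-\lambda y}$ for some $\lambda>0$. Let $\rho\in(0,1)$ be the expected discount until a descending particle returns to its starting height. Conditioning on the first ring gives
\[
\lambda=1-\zeta(1-q+q\rho),\qquad(1+\lambda)\rho=\zeta(q+(1-q)\rho).
\]
Therefore
\[
\lambda^2=(1-\zeta)(1-(1-2q)\zeta),\qquad\zeta q\rho^{\pm1}=1-(1-q)\zeta\mp\lambda,\qquad\frac\rho{1-\rho^2}=\frac{\zeta q}{2\lambda}.
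\]

Put $\iota=\ind{\sigma=-}$ and $\iota'=\ind{\sigma'=+}$. Without the barrier, the expected discounted number of passages of $b$ in direction $\sigma'$ is $\rho^{1-\iota+\iota'}\re^{-\lambda(a-b)}/(1-\rho^2)$. The passages after the first crossing of $x$ contribute $\rho^\iota\re^{-\lambda(x-a)}\cdot\rho^{1+\iota'}\re^{-\lambda(x-b)}/(1-\rho^2)$. Subtracting,
\[
G(\zeta):=\sum_{n\ge1}\zeta^{n-1}g_n=\frac{\zeta q}{2\lambda}\Big(\rho^{\iota'-\iota}\re^{-\lambda(a-b)}-\rho^{\iota'+\iota}\re^{-\lambda(2x-a-b)}\Big).
\]

The quantity $\lambda^2$ is negative only on the segment $(1,1/(1-2q))$ and on the vertical line through its midpoint. So for small $c$, $G$ extends analytically to the disc of radius $1+c$ slit along $[1,1+c]$, and $\operatorname{Re}\lambda\ge0$ there. Near the boundary of this domain $|G|\le C|\zeta-1|^{-1/2}$, uniformly in $a,b,x$.

On the upper side of the slit, $\lambda=-\mathrm is$ with $s=\sqrt{(\zeta-1)(1-(1-2q)\zeta)}$, and $\rho=\re^{\mathrm i\varphi}$ with $\sin\varphi=s/(\zeta q)$. Put $A=s(x-a)+\iota\varphi$ and $A'=s(x-b)+\iota'\varphi$. Then $\operatorname{Im}G=\zeta q\,s^{-1}\sin A\sin A'$, and Cauchy's formula gives
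\[
g_n=\frac q\pi\int_1^{1+c}\zeta^{1-n}\,\frac{\sin A\sin A'}s\,\rd\zeta+O(\re^{-c'n}).
\]
We have
\[
\zeta=1+\frac{s^2}{2q}+O(s^4),\qquad\rd\zeta=(1+O(s^2))\frac{s\,\rd s}q,\qquad\varphi=\frac sq+O(s^3).
\]
Hence $|A-sh|\le Cs^3(1\wedge h)$, and similarly for $A'$. So $g_n$ equals
\[
\frac1\pi\int_0^\infty\re^{-ns^2/(2q)}\sin(sh)\sin(sh')\,\rd s
\]
up to an error of at most
\[
C\re^{-c'n}+C\int_0^\infty(s^2+ns^4)\re^{-cns^2}(1\wedge s^2hh')\,\rd s.
\]
Evaluating the Gaussian integrals proves the lemma.
\end{proof}

\subsection{The martingales}
\begin{lemma}\label{lem:mart}
For each $x\in[0,\infty]$, $M_n(x)$ is a nonnegative martingale. Its limit $W(x)$ has the following properties.
\begin{enumerate}[(a)]
\item There is $p>1$ such that $\|M_n(x)-W(x)\|_p\le C\re^{-cn}$, uniformly in $x$.
\item The map $x\mapsto W(x)$ is continuous in $L^1$ on $[0,\infty]$.
\item There is an almost surely finite $B$ such that, for every $x$, almost surely $B^{-1}\le W(x)\le B$.
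\end{enumerate}
\end{lemma}
\begin{proof}
Condition on a particle $y$, and sum over its children $z$ whose displacement has sign $\sigma$. Let $L_z$ be the weight of the edge to $z$. Definition \ref{def:tree} and the identities for $c_0$, $c_1$ and $\omega$ give, for $\varphi\ge0$,
\[
\E\sum_z\frac{Y(z)}{Y(y)}\beta_{\sigma'}(z)\,\varphi(s_z-s_y,L_z)=\beta_\sigma(y)\,\P(\sigma\to\sigma')\,\E[\varphi(\sigma E_1,\tilde L)].
\]
Direct integration shows that $h_{\sigma_{n+1}}(x-X_n)\ind{\max_{i\le n}X_i\le x}$ is a martingale for the walk. Hence $M_n(x)$ is a martingale.

Now iterate the identity. Given the sign of the last step, the strength of a particle is independent of its ancestral line. Therefore
\begin{equation}\label{eq:m21}
\E\sum_{|y|=n}Y(y)(1+\Gamma_y)^2\,\varphi\big((s_{y_i})_{i\le n},w(y)\big)\le C\,\E\big[\varphi((X_i)_{i\le n},S_n)\big].
\end{equation}
Here $(y_i)$ is the ancestral line of $y$, $-X_0\sim\mathrm{Exp}(1/2)$, $\sigma_1$ is uniform, and the two walks are independent.

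(a) Given generation $n$, we have $M_{n+1}(x)-M_n(x)=\sum_{|y|=n}Y(y)\Delta_y$ with independent centred variables $\Delta_y$. For $1<p<2\chi$, their $p$-th absolute moments are at most $C(1+\Gamma_y)^p(1+|s_y|)^p$. For the older children this holds because $p/2<\chi$. For the younger children it follows from the second moment of a Poisson sum, since $\gamma<1/2$.

The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_iU_i|^p\le2\sum_i\E|U_i|^p$ for independent centred $U_i$ and $1\le p\le2$. Together with \eqref{eq:m21} and \eqref{eq:mgf}, it gives
\begin{align*}
\E|M_{n+1}(x)-M_n(x)|^p&\le C\,\E\big[\re^{-(p-1)(\alpha S_n+X_n/2)}(1+|X_n|)^p\big]\\
&\le C(n+1)^C\re^{-n(p-1)\alpha\mu+Cn(p-1)^2}.
\end{align*}
For $p$ close to $1$ this decays exponentially, which proves (a).

(b) The variable $(1+x)W(x)$ is nondecreasing in $x$. Its mean $(1+x)\E[M_0(x)]$ is continuous. This gives continuity at finite $x$. For $n=\lceil x\rceil$, \eqref{eq:m21} and \eqref{eq:mgf} give
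\[
\E|M_n(x)-M_n(\infty)|\le C\,\frac{1+\E|X_n|}{1+x}+C\,\P\big(\max_{i\le n}X_i>x\big)\le\frac C{\sqrt{1+x}}.
\]
By (a), the same bound holds for $\E|W(x)-W(\infty)|$.

(c) The last bound shows that $W(2^j)\to W(\infty)$ almost surely. By the monotonicity of $(1+x)W(x)$, it remains to prove that $W(0)$ and $W(\infty)$ are positive.

Consider the $m^n$ particles of generation $n$ that are reached through older children only. Their ancestral lines stay below $0$. Given their positions, their subtrees are independent. The subtree of $y$ contributes $Y(y)$ times a nonnegative variable to $W(0)$. This variable has mean at least $c(1+|s_y|)$. By the proof of (a), its $L^p$-norm is at most $C(1+|s_y|)$. By H\"older's inequality it is positive with probability at least some $c'>0$. Hence $\P(W(0)=0)\le(1-c')^{m^n}$ for every $n$. The same argument, without the factors $1+|s_y|$, applies to $W(\infty)$.
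\end{proof}

\end{document}
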